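\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\def\cp#1{\mathbf{#1}}

\begin{document}

\title{Parity-protected universal clusters below the critical mass ratios\\ in quasi-two-dimensional Fermi mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that universal clusters of one light atom and two or three identical heavy fermions exist in quasi-two dimensions (q2D) far below the known critical mass ratios, $3.33$ for the trimer and $3.38$ for the tetramer. These clusters are odd under axial reflection, which forbids their decay into the lowest scattering continuum. For a harmonic trap with a common frequency, and for a uniform trap, we prove that an odd trimer is bound at {\it every} mass ratio, scattering length, effective range and confinement strength. At weak coupling it is also bound whenever the heavy atoms have the lower trap frequency. For the uniform trap with a finite effective range, we further prove that an odd tetramer is bound at weak coupling for every mass ratio above $1$. For $^6$Li-$^{53}$Cr, a variational estimate gives a trimer binding energy of at least $5.8$\,kHz, ten times the optimum predicted for the ground state trimer in the same trap. All results are derived analytically.
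\end{abstract}
\maketitle

A light atom can bind several identical heavy fermions into clusters that depend only on low-energy scattering parameters. The attraction mediated by the light atom must compete with the centrifugal barrier imposed by Fermi statistics, so each $(1+N)$ cluster requires a minimal heavy-light mass ratio $\eta_c$. In 3D, $\eta_c=8.17$ for the trimer~\cite{KM} and $8.86$ for the tetramer~\cite{Blume12,Bazak}. In 2D these values fall to $3.33$~\cite{Pricoupenko} and $3.38$~\cite{LPC}. The q2D problem connecting the two limits was studied in Refs.~\cite{Levinsen09,Parish}. Liu, Shi, Zaccanti and Cui~\cite{Liu} then followed both clusters through the crossover. They found that a finite effective range $R^*$ raises $\eta_c$, and that the 2D values are recovered at weak coupling. Recently this analysis was extended to species-dependent traps~\cite{Shi}.

Two limitations remain. First, $\eta_c$ never falls below its 2D value in these works, which excludes all mixtures of comparable masses. Second, the clusters are shallow. For $^6$Li-$^{53}$Cr, the q2D trimer binding energies quoted as optimal are $0.55$\,kHz~\cite{Liu} and, in a different trap, $0.92$\,kHz~\cite{Shi}. Both limitations concern states below the {\it lowest} breakup threshold. A symmetric trap, however, conserves the parity $\Pi$ under $z\to-z$, and an odd cluster can only dissociate into an axially excited channel. This matters for the trimer with magnetic angular momentum $m=0$, which is odd. Ref.~\cite{Liu} compared its energy with the lowest threshold, found $\eta_c\to\infty$ in the 2D limit, and concluded that the state disappears.

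The closest precedent for our approach is a numerical study of a cylindrical waveguide by Blume~\cite{Blume14}. She observed that trimers with one unit of transverse angular momentum lie below the {\it excited} atom-dimer threshold even for mass ratios near one, although she counted as bound only those below the lowest threshold. Trimers at arbitrary mass ratio are also known if the fermions have an additional resonant $p$-wave interaction~\cite{Naidon}, and a layer index can make fermions effectively distinguishable~\cite{Nishida}. Protecting an embedded state by a reflection is a familiar idea in waveguide theory~\cite{Evans}.

In this work, we prove that the odd sector of the q2D model of Ref.~\cite{Liu} contains stable clusters to which both limitations do not apply. The $m=0$ trimer exists along the entire 3D-2D crossover and has no critical mass ratio, however large $R^*$ is. It can be an order of magnitude more deeply bound than the ground state trimer. In the uniform trap, the mass ratio sufficient for a stable tetramer drops from $3.38$ to any $\eta>1$. Complete derivations are given in the supplementary material.

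The $(1+N)$ system is described by ($\hbar=1$)
\begin{eqnarray}
H&=&\frac{{\cp p}_l^2}{2m_l}+V_l(z_l)+\sum_{i=1}^N\Big[\frac{{\cp p}_i^2}{2m_h}+V_h(z_i)\Big]\nonumber\\
&&+\,g\sum_{i=1}^N\delta({\cp r}_i-{\cp r}_l),
\end{eqnarray}
with mass ratio $\eta=m_h/m_l$ and reduced mass $m_r$. The contact interaction has inverse scattering length $a_s^{-1}+2m_rR^*E$ at collision energy $E$, with $R^*\ge0$~\cite{Petrov04}. If $R^*=0$ we assume $\eta<13.6$, so that no Efimov parameter is needed. As in Ref.~\cite{Liu}, the confinement is either a harmonic trap (HT), $V_\sigma=m_\sigma\omega^2z^2/2$ with $L_z=(2m_r\omega)^{-1/2}$, or a uniform trap (UT), which is a periodic box of length $L_z$. We set the conserved total momenta to zero and measure energies from the zero-point energy. The ground state dimer has energy $\epsilon_2<0$.

Let $E_{\rm th}$ be the lowest breakup threshold with $\Pi=-1$. An odd state with energy $E_{1+N}<E_{\rm th}$ is a normalizable eigenstate of $H$ and has zero width, even if it lies in the even continuum. We call $\Delta_{1+N}=E_{\rm th}-E_{1+N}$ its binding energy. Such a state exists if the quadratic form of the Skorniakov--Ter-Martirosian (STM) equation is negative for some odd trial function at an energy $E\le E_{\rm th}$.

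We first consider the trimer in HT, for which $E_{\rm th}=\epsilon_2+\omega$. We use $\omega$ as the energy unit and define
\begin{equation}
b=\frac{|\epsilon_2|}{\omega},\quad \varrho=\frac{\sqrt{2\pi}R^*}{L_z},\quad \lambda=\frac{\eta}{1+\eta},\quad s^2=1-\lambda^2 .
\end{equation}
As a trial state, we put the atom-dimer motion in the first excited axial level, with a planar $s$-wave amplitude $g(u)$, where $u$ is the planar kinetic energy. All axial levels of the intermediate states can be summed exactly. At $E=E_{\rm th}-\Delta$, and with $B=b+\Delta$, the STM form is
\begin{eqnarray}
Q[g]&=&\int_0^\infty du\,D(u+\Delta)\,g(u)^2\nonumber\\
&&-\lambda\int_0^\infty dt\,w(t)\,e^{-Bt}\langle g|X_t|g\rangle. \label{Q}
\end{eqnarray}
Here $X_t$ is a planar exchange kernel that is positive everywhere, and
\begin{eqnarray}
D(u)&=&\varrho u+\sum_{j\ge0}\frac{(2j)!}{4^j(j!)^2}\ln\Big(1+\frac{u}{b+2j}\Big),\label{D}\\
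w(t)&=&\frac{1-e^{-2t}}{(1-\lambda^2e^{-2t})^{3/2}}>0 .\label{w}
\end{eqnarray}

The essential feature of Eq.~(\ref{Q}) is the negative sign of the exchange term. Exchanging the two fermions reverses their axial separation, which cancels the fermionic sign. The planar motion therefore feels an attraction and no centrifugal barrier, and in 2D an arbitrarily weak attraction binds~\cite{Simon}. This leads to our first result: {\it for all $\eta$, $a_s$, $R^*$ and $L_z$, HT supports an odd $m=0$ trimer with}
\begin{equation}
\Delta_3\ge\frac{s^2|\epsilon_2|}{4}\exp\Big[-\frac{2s^2b(1+b)Z}{\lambda}\Big], \label{bound}
\end{equation}
where $Z=\varrho+\sqrt\pi\,\Gamma(\frac b2)/[2\Gamma(\frac{b+1}{2})]$. An odd $m=0$ trimer exists for all parameters in UT as well. The $m=0$ curve of Ref.~\cite{Liu} thus marks where the trimer enters the even continuum. The state remains stable beyond that curve.

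Equation (\ref{bound}) covers the whole crossover but is crude. A much better estimate follows from $g=e^{-\tau u}$. It shows that $\Delta_3>\Delta$ whenever, for some $\tau>0$,
\begin{eqnarray}
&&\ln\frac Bb+\Phi(2\tau B)+(\varrho+\ln2)\Big(\Delta+\frac1{2\tau}\Big)\label{crit}\\
&&<\int_0^\infty\! dt\,w(t)e^{-Bt}\Big[\frac1{t+(1-\lambda)\tau}-\frac1{t+(1+\lambda)\tau}\Big],\nonumber
\end{eqnarray}
where $\Phi(x)=e^xE_1(x)$ and $E_1$ is the exponential integral. In the 2D limit $L_z/a_s\to-\infty$, the effective range drops out, and for any $\sigma>0$
\begin{eqnarray}
\liminf\,\ln\Big(1+\frac{\Delta_3}{|\epsilon_2|}\Big)&\ge&\Phi\big((1-\lambda)\sigma\big)-\Phi\big((1+\lambda)\sigma\big)\nonumber\\
&&-\,\Phi(2\sigma). \label{2D}
\end{eqnarray}
Table~\ref{tab} lists the resulting bounds. Even for equal masses, where $\omega$ can be the same for two hyperfine states without fine tuning, the trimer is bound by more than $13\%$ of the dimer energy.

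\begin{table}[b]
\caption{Lower bounds on the binding energy of the odd trimer in the 2D limit of HT, from Eq.~(\ref{2D}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Mixture & equal masses & K-Dy & Li-K & Li-Cr\\ \hline
$\eta$ & 1 & 4.0 & 6.6 & 8.8\\
$\sigma$ & 2 & 1/2 & 1/2 & 1/2\\
$\Delta_3/|\epsilon_2|\ge$ & 0.13 & 1.1 & 2.1 & 2.9
\end{tabular}
\end{ruledtabular}
\end{table}

For a direct comparison with Ref.~\cite{Liu}, we take Li-Cr with $R^*=6000a_0$ and $L_z=0.2R^*$, so that $\omega=2\pi\times232$\,kHz. There the ground state trimer is bound by at most about $0.55$\,kHz. At $b=0.075$, corresponding to $R^*/a_s\approx-13$, Eq.~(\ref{crit}) gives
\begin{equation}
\Delta_3>0.025\,\omega\simeq2\pi\times5.8\,{\rm kHz}. \label{LiCr}
\end{equation}
This bound holds in the full q2D model and does not rely on an effective 2D description.

Different species usually have different trap frequencies~\cite{Shi,Wang}, and the axial center of mass then no longer separates. The total parity is still conserved. Our second result is that {\it for any $\eta$, any $R^*$ and any $\omega_h<\omega_l$, an odd $m=0$ trimer is bound for all sufficiently small negative $a_s$.} The attraction now arises at second order, from the transfer of the light atom between heavy atoms in the two lowest axial levels. The binding can therefore be much weaker than for a common frequency.

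We now turn to the tetramer, using UT as in the exact four-body calculations of Ref.~\cite{Liu}. For $\eta>1$, the lowest odd configuration of three heavy atoms has axial momenta $0$ and $\pm2\pi/L_z$, with the light atom at rest along $z$. The three fermions then occupy different axial modes, and their planar motion is free of Pauli blocking. By controlling the coupling to all other modes, we obtain our third result: {\it for every $\eta>1$ and $R^*>0$, UT supports an odd $m=0$ tetramer for all sufficiently negative $L_z/a_s$, and}
\begin{equation}
\liminf_{L_z/a_s\to-\infty}\frac{\Delta_4}{|\epsilon_2|}\ge1 . \label{tetra}
\end{equation}
Here $\Delta_4$ is measured from the lowest odd threshold, including all atom-trimer channels.

In summary, axial parity removes the critical mass ratio of the q2D trimer and, in the uniform trap, allows a stable tetramer for any $\eta>1$. The odd trimer survives any effective range, and in Li-Cr it can be bound ten times more deeply than the ground state trimer.

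These clusters are the lowest states of a symmetry sector, so the ground state values of $\eta_c$ in Ref.~\cite{Liu} are unchanged. Their stability refers to an isolated cluster in a symmetric trap. Trap asymmetry, collisions and relaxation to deep molecules will limit their lifetime, and we have not estimated these rates. Whether a tetramer exists below $\eta=3.38$ in a harmonic trap is also left open. A natural way to search for the trimer would be radio-frequency association of a dimer with a heavy atom prepared in the first excited axial band.

\clearpage
\onecolumngrid
\begin{center}{\large\bfseries Supplementary Materials}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Section I derives the variational few-body equations. Section II proves the results on trimers, and Sec.~III proves the result on the tetramer. The symbols $c$ and $C$ denote positive constants that may change from line to line. In weak coupling limits they do not depend on $a_s$.

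\section*{I.\ \ \ Variational form of the few-body equations}

\subsection*{A. Criterion for binding}

For $R^*>0$ the interaction is that of the two-channel model~\cite{Petrov04,Liu}. A state has an atomic component $\psi$ with free Hamiltonian $H_0$, and a closed-channel component $f$ with Hamiltonian $H_d$. They are coupled by $g_cV$, where $V$ converts the molecule into two coincident atoms and antisymmetrizes the fermions. Fix a symmetry sector, let $E$ lie below the spectrum of $H_0$ in that sector, and set $G=(H_0-E)^{-1}$. Completing the square gives
\begin{equation}
\langle H-E\rangle=\big\|(H_0-E)^{1/2}(\psi+g_cGVf)\big\|^2+g_c^2\,\big\langle f\big|\,g_c^{-2}(H_d-E)-V^\dagger GV\,\big|f\big\rangle . \label{square}
\end{equation}
The ultraviolet divergence in the last term is absorbed in the molecular detuning. Up to a positive factor, the remaining operator is the STM operator $M(E)=D+X$. Its direct part $D$ is minus the inverse pair $T$-matrix, and $X$ is the exchange part. The first term in Eq.~(\ref{square}) can be made zero by the choice of $\psi$. Hence
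\begin{equation}
H\text{ has spectrum below }E\quad\Longleftrightarrow\quad\langle f|M(E)|f\rangle<0\ \text{ for some }f\text{ in the sector}. \label{BS}
\end{equation}
For $R^*=0$ the same decomposition defines the standard zero-range Hamiltonian, with $f$ the strength of the contact singularity~\cite{Correggi}. As usual, the continuum of a sector starts at its lowest breakup threshold (the HVZ theorem~\cite{RS}), and spectrum below it consists of bound states.

\subsection*{B. Harmonic trap}

Set $\omega=1$ and remove the center of mass. Let ${\cp x}=\sqrt{m_r}({\cp r}_1-{\cp r}_l)$, and let ${\cp y}$ be the position of fermion 2 relative to the center of mass of this pair, scaled by the square root of the atom-dimer reduced mass. Then
\begin{equation}
H_0=\tfrac12({\cp p}_x^2+{\cp p}_y^2)+\tfrac12(x_z^2+y_z^2)-1,\qquad
P:({\cp x},{\cp y})\mapsto(\lambda{\cp x}+s{\cp y},\ s{\cp x}-\lambda{\cp y}),
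\end{equation}
where the orthogonal map $P$ exchanges the fermions. The dimer is even in $x_z$, so an atom-dimer channel with $y_z$ in oscillator level $n$ has parity $(-1)^n$. Therefore $E_{\rm th}=1-b$, while the odd three-atom continuum starts at $1$.

With $\psi_f=\delta({\cp x})f({\cp y})$, the exchange term is proportional to $\int_0^\infty dt\,e^{Et}\langle\psi_f|e^{-tH_0}P|\psi_f\rangle$. We need the oscillator heat kernel with one end at the origin,
\begin{equation}
k_t(0,z)=\frac{1}{\sqrt{\pi(1-q^2)}}\exp\Big[-\frac{(1+q^2)z^2}{2(1-q^2)}\Big],\qquad q=e^{-t}.
\end{equation}
We multiply $M$ by $2\pi^{3/2}$. At pair energy $-b-u$, subtracting the dimer condition $D(0)=0$ gives
\begin{equation}
D(u)=\varrho u+\int_0^\infty\frac{dt}{t}\,\frac{e^{-bt}(1-e^{-ut})}{\sqrt{1-e^{-2t}}} .
\end{equation}
Expanding the square root yields Eq.~(\ref{D}). The function $D$ is concave, and $D'(0)=Z$.

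Take $f=\chi_1(y_z)\,g(u)$, where $\chi_1(y)=\sqrt2\,\pi^{-1/4}y\,e^{-y^2/2}$ and $u=k^2/2$, with ${\cp k}$ the planar momentum conjugate to ${\cp y}$. At $E=1-b-\Delta$ the direct term is $D(u+\Delta)$. The exchange term factorizes at each $t$. Since $P\psi_f$ is supported on the points $(s{\cp y},-\lambda{\cp y})$, the axial factor is
\begin{equation}
\sqrt\pi\,q\int dy\,\chi_1(y)\,k_t(0,sy)\,\chi_1(-\lambda y)
=-\frac{2\lambda q}{\sqrt{\pi(1-q^2)}}\int dy\,y^2\exp\Big[-\frac{1-\lambda^2q^2}{1-q^2}\,y^2\Big]=-\lambda q\,w(t). \label{axial}
\end{equation}
For the planar factor we change variables from ${\cp k}_x$ to ${\cp k}'=s{\cp k}_x-\lambda{\cp k}$. This gives the following kernel with respect to the measure $du$:
\begin{equation}
X_t(u,u')=\frac1{s^2}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-t{\cal K}},\qquad
{\cal K}=\frac{u+u'+2\lambda\sqrt{uu'}\cos\varphi}{s^2}\ge0 . \label{Xt}
\end{equation}
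Since $qe^{Et}=e^{-Bt}$, we arrive at Eq.~(\ref{Q}).

\subsection*{C. Uniform trap}

We measure momenta in units of $2\pi/L_z$ and energies in units of $(2\pi/L_z)^2/(2m_h)$. A momentum is ${\cp p}=({\cp k},n)$ with integer $n$, and the heavy and light kinetic energies are $p^2$ and $\eta p^2$. At total axial momentum $P_z$, the STM operator of Ref.~\cite{Liu} reads
\begin{equation}
(Mf)({\cp p}_2,\dots,{\cp p}_N)=Df+\frac{1+\eta}{\pi}\sum_{i=2}^N\sum_{n_1}\int d^2k_1\,
\frac{f({\cp p}_2,\dots,{\cp p}_N)\big|_{{\cp p}_i\to{\cp p}_1}}{\sum_{j=1}^Np_j^2+\eta\big(P_z\hat{\cp z}-\sum_{j=1}^N{\cp p}_j\big)^2-E}, \label{MU}
\end{equation}
with $f$ antisymmetric. Suppose the interacting pair has axial momentum $K$ and an energy $v>0$ below its own continuum edge. Define $x=4\pi^2v/(1+\eta)$, and let $\theta=2\pi K/(1+\eta)$ modulo $2\pi$, with $|\theta|\le\pi$. In physical units, with $\kappa^2L_z^2=x-\theta^2$, summing over periodic images gives the regularized pair Green function
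\begin{equation}
\frac{m_r}{2\pi}\Big[-\kappa+\sum_{j\neq0}\frac{e^{ij\theta-\kappa|j|L_z}}{|j|L_z}\Big]=-\frac{m_r}{2\pi L_z}\ln(2\cosh\kappa L_z-2\cos\theta),
\end{equation}
which continues analytically to all $x>0$. Therefore
\begin{equation}
D=-\frac{L_z}{a_s}+\frac{R^*}{L_z}(x-\theta^2)+\ln h_\theta(x),\qquad h_\theta(x)=2\cosh\sqrt{x-\theta^2}-2\cos\theta . \label{DU}
\end{equation}
As $x$ goes from $0$ to $\infty$, $D$ increases from $-\infty$ to $+\infty$. There is thus exactly one dimer below the edge for each $K$. For $|\theta|<\pi$, the factorization of $h_\theta$ over its zeros is
\begin{equation}
h_\theta(x)=\frac{\sin\theta}{\theta}\,x\prod_{j\ne0}\Big[1+\frac{x}{(\theta+2\pi j)^2-\theta^2}\Big]. \label{prod}
\end{equation}
In particular, $h_\theta(x)/x$ is increasing.

\section*{II.\ \ \ Odd trimers at arbitrary mass ratio}

\subsection*{A. Existence for all couplings}

{\it Harmonic trap.} Let $U=s^2b/4$, $A=2s^2b(1+b)Z/\lambda$ and $\Delta=Ue^{-A}$. We use $w\ge1-e^{-2t}$ and then apply Jensen's inequality to the angular average in Eq.~(\ref{Xt}). For $u,u'\le U$, the mean $\bar{\cal K}=(u+u')/s^2$ obeys $B+\bar{\cal K}\le2b$, so
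\begin{equation}
\int_0^\infty dt\,w(t)e^{-Bt}X_t(u,u')\ge\frac{2}{s^2(B+\bar{\cal K})(B+\bar{\cal K}+2)}\ge\frac1{2s^2b(1+b)} .
\end{equation}
Choose $g=1/(u+\Delta)$ for $u\le U$ and $g=0$ otherwise. Then $\ell\equiv\int g\,du=\ln(1+e^A)>A$. Since $D(u)\le Zu$,
\begin{equation}
Q[g]\le Z\ell\,(1-\ell/A)<0 .
\end{equation}
By Eq.~(\ref{BS}), this proves Eq.~(\ref{bound}).

{\it Uniform trap.} Let $E_d(K)$ be the dimer energy at axial momentum $K$. Odd functions $f$ vanish at $n=0$, so $E_{\rm th}=\min_{n\ge1}[n^2+E_d(n)]$. This lies strictly below the free odd continuum, because every free odd state has a heavy atom with $n\ne0$. Let $n_*$ attain the minimum, and take $f({\cp k},\pm n_*)=\pm g(k)$, with all other components zero. By Eq.~(\ref{MU}), the exchange kernel acting on $g$ is a positive multiple of
\begin{equation}
\frac1{Y+4\eta n_*^2}-\frac1Y<0,\qquad Y=2n_*^2-E+k^2+k'^2+\eta({\cp k}+{\cp k}')^2>0 .
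\end{equation}
For $E=E_{\rm th}-\Delta$, $0<\Delta\le1$ and $k,k'\le1$, this kernel is at most $-c$, while $D\le C(k^2+\Delta)$. Choose $g=1/(k^2+\Delta)$ for $k\le1$ and zero otherwise. The form is then at most $C\ell-c\ell^2$, with $\ell=\ln(1+1/\Delta)$. It is negative for small $\Delta$.

\subsection*{B. Lower bounds on the binding energy}

For $g=e^{-\tau u}$ we have $\int g^2du=1/(2\tau)$. A Gaussian integration over ${\cp k}$ and ${\cp k}'$ gives
\begin{equation}
2\tau\lambda\,\langle g|X_t|g\rangle=\frac{2\tau\lambda}{(t+\tau)^2-\lambda^2\tau^2}=\frac1{t+(1-\lambda)\tau}-\frac1{t+(1+\lambda)\tau}. \label{gauss}
\end{equation}
In Eq.~(\ref{D}), the terms with $j\ge1$ sum to at most $u\int_0^\infty dt\,[(1-e^{-2t})^{-1/2}-1]=u\ln2$. The $j=0$ term contributes
\begin{equation}
2\tau\int_0^\infty du\,e^{-2\tau u}\ln\frac{B+u}{b}=\ln\frac Bb+\Phi(2\tau B).
\end{equation}
Thus Eq.~(\ref{crit}) implies $Q[g]<0$.

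To obtain Eq.~(\ref{2D}), let $b\to0$ with $B/b$, $\varrho$ and $\sigma=\tau B$ fixed. The term containing $\varrho+\ln2$ vanishes. The function $w$ is bounded and tends to $1$ at large $t$. By dominated convergence, the right side of Eq.~(\ref{crit}) tends to $\Phi((1-\lambda)\sigma)-\Phi((1+\lambda)\sigma)$. For the four columns of Table~\ref{tab}, the right side of Eq.~(\ref{2D}) exceeds $0.127$, $0.778$, $1.137$ and $1.361$.

For Eq.~(\ref{LiCr}) we have $\eta=8.8$, $\lambda^2>0.8$ and $\varrho+\ln2<13.23$. Choose $b=0.075$, $\Delta=0.025$ and $\tau=20$. The left side of Eq.~(\ref{crit}) is less than
\begin{equation}
0.288+0.207+0.662=1.157 .
\end{equation}
With $z=e^{-2t}$, we have $(1-z)^2-(1-0.8z)^3=z(0.4-0.92z+0.512z^2)$, which is positive for $t\ge0.16$. Hence $w\ge1$ for these $t$. For $t<0.16$ we use only $w\ge0$, together with the fact that the expression (\ref{gauss}) is less than $0.464$. The right side of Eq.~(\ref{crit}) is therefore greater than
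\begin{equation}
\Phi(0.2041)-\Phi(3.795)-0.16\times0.464>1.479-0.219-0.075=1.185 .
\end{equation}
This proves Eq.~(\ref{LiCr}).

\subsection*{C. Unequal trap frequencies}

Let $\omega_h<\omega_l$, set $\omega_h=m_r=1$, and take $a_s\to0^-$. Denote the heavy and light axial eigenfunctions by $\chi_n$ and $\zeta_j$. Put $\phi_{nj}=\chi_n\zeta_j$ and $e_{nj}=n+j\omega_l$.

{\it Two-body problem.} The direct operator $T(\epsilon)$ at pair energy $\epsilon$ now acts on functions $d(z)$ of the axial contact position. We normalize it so that $T+a_s^{-1}$ is independent of $a_s$. Integration over the planar relative momentum gives
\begin{equation}
T(\epsilon)-T(\epsilon')=2R^*(\epsilon'-\epsilon)+\sum_{n,j}|\phi_{nj}\rangle\langle\phi_{nj}|\,\ln\frac{e_{nj}-\epsilon}{e_{nj}-\epsilon'} . \label{Tdiff}
\end{equation}
We need two properties.

(a) $T(-\omega_l)+a_s^{-1}\ge0$. This pair energy is negative even after the zero-point energy is restored, so the $R^*$ term is nonnegative. The trapped heat kernels are positive and pointwise below the free ones. The remaining part of the form on $d$ is therefore at least its free-space value on $|d|$, which is nonnegative.

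(b) $\sum_{nj}|\phi_{nj}\rangle\langle\phi_{nj}|/(e_{nj}+\omega_l)$ is bounded. Its kernel is $\int_0^\infty dt\,e^{-\omega_lt}k_t^h(z,z')k_t^l(z,z')$, where $k^h_t\ge0$ is the kernel of a contraction and $0\le k_t^l\le C(1+t^{-1/2})$.

In the pair sector of parity $(-1)^n$, $n=0,1$, the lowest level is $e_{n0}=n$, and it is separated from the others by a gap. From Eq.~(\ref{Tdiff}), (a) and (b),
\begin{equation}
T(n-v)=|a_s|^{-1}+T_n(v)-\ln(1/v)\,|\phi_{n0}\rangle\langle\phi_{n0}|,\qquad 0<v\le1, \label{rank1}
\end{equation}
where $T_n(v)\ge-C$ is independent of $a_s$, and $\|T_n(v)-T_n(v')\|\le C|v-v'|$. For small $|a_s|$, each sector therefore has one dimer, of energy $n-b_n$, with amplitude $d_n\propto[1+|a_s|T_n(b_n)]^{-1}\phi_{n0}$. We normalize it by $\langle\phi_{n0}|d_n\rangle=1$. The operator $[1+|a_s|T_n]^{-1}$ tends strongly to $1$, so
\begin{equation}
\|d_n\|\le C,\qquad \ln\frac1{b_n}=\frac{1+o(1)}{|a_s|\,\|\phi_{n0}\|^2} . \label{bn}
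\end{equation}
Since $\|\phi_{10}\|^2/\|\phi_{00}\|^2=m_h\omega_h/(m_h\omega_h+m_l\omega_l)<1$, we have $b_1<b_0$. The odd three-body threshold is thus $E_{\rm th}=1-b_0$.

{\it Three-body problem.} At $E=E_{\rm th}$ we use the odd trial function
\begin{equation}
f=d_0(z)\chi_1(z_2)\,g_0(u)-\vartheta\,d_1(z)\chi_0(z_2)\,g_1(u),\qquad0<\vartheta\le1 .
\end{equation}
Here $g_0=1/(\ell u)$ on $[b_0e^{-\ell},b_0]$ and $g_1=1/b_0$ on $[0,b_0]$. Both vanish elsewhere and have unit integral. For $u\le b_0$, Eqs.~(\ref{rank1}) and (\ref{bn}) give
\begin{equation}
\langle d_0|T(-b_0-u)|d_0\rangle\le\frac{Cu}{b_0},\qquad
\langle d_1|T(1-b_0-u)|d_1\rangle=\ln\frac{b_0+u}{b_1}+O(b_0)\le\frac C{|a_s|}.
\end{equation}
The exchange kernel between $d\chi_n$ and $d'\chi_{n'}$ is a positive constant times the angular average of
\begin{equation}
\sum_j\frac{\langle d|\phi_{n'j}\rangle\langle\phi_{nj}|d'\rangle}{{\cal K}+n+n'+j\omega_l-1+b_0},
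\end{equation}
with ${\cal K}$ as in Eq.~(\ref{Xt}). The term with $n+n'=1$ and $j=0$ has numerator $1$ and denominator at most $Cb_0$. The term with $n=n'=j=0$ vanishes, because $d_1$ is odd. Every other denominator is at least $\min(1,\omega_l-1)$, and Bessel's inequality bounds the sum of these terms by $C$. Altogether,
\begin{equation}
\langle f|M(E_{\rm th})|f\rangle\le\frac{C}{b_0\ell}+\frac{C\vartheta^2}{|a_s|b_0}-\frac{c\vartheta}{b_0}+C .
\end{equation}
Choose $\vartheta=c|a_s|/(2C)$ and $\ell\ge1/b_0$. The right side is then at most $2C-c^2|a_s|/(4Cb_0)$. This is negative for small $|a_s|$, because $b_0$ is exponentially small by Eq.~(\ref{bn}). An odd $m=0$ trimer therefore exists.

\section*{III.\ \ \ Odd tetramer in the effective 2D regime}

We use the units of Sec.~I\,C, fix $\eta>1$ and $R^*/L_z>0$, and let $L_z/a_s\to-\infty$. Write $b_K$ for the binding energy of the dimer with axial momentum $K=0,\pm1$, measured from its edge $K^2$. In this section $b\equiv b_0=|\epsilon_2|\to0$. Equations (\ref{DU}) and (\ref{prod}) give
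\begin{equation}
\frac{b_K}{b}\to\gamma_K,\qquad\gamma_0=1,\qquad\gamma_{\pm1}=\frac{\theta}{\sin\theta}\,e^{\theta^2R^*/L_z}>1,\qquad\theta=\frac{2\pi}{1+\eta}<\pi .
\end{equation}
We compare the q2D problem with a 2D reference model. We then bound all breakup thresholds from below and the tetramer energy from above.

\subsection*{A. Reference model}

For a set $S\subseteq\{+1,0,-1\}$, consider a strictly 2D system of one light atom and {\it distinguishable} heavy atoms labeled by $j\in S$. Atom $j$ has a contact interaction with the light atom, with dimer binding energy $\gamma_jb$. The heavy atoms do not interact with each other. Let $-\beta_Sb$ be the bottom of the spectrum. We claim that
\begin{equation}
\beta_{S\cup\{j\}}\ge\beta_S+\gamma_j\qquad(j\notin S). \label{sub}
\end{equation}
First replace the contact interactions by regular potentials. In coordinates relative to the light atom, the Hamiltonian is a sum of two-body Hamiltonians plus $\sum_{i<i'}{\cp p}_i\cdot{\cp p}_{i'}/m_l$. Take the product of a trial state for $S$ and the real dimer wavefunction for $j$. Then $\langle{\cp p}_j\rangle=0$, and the two energies add. The 2D contact Hamiltonians of distinguishable particles are norm-resolvent limits of Hamiltonians with rescaled regular potentials~\cite{GH}. The bottoms of the spectra therefore converge, which proves Eq.~(\ref{sub}).

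The STM operator $M_S(B)$ of this model at energy $-B$ acts on amplitudes $f_j$, $j\in S$. Its diagonal part is $\ln[v/(\gamma_jb)]$, where $v$ is $B$ plus the kinetic energy of the pair's center of mass and of the spectators. Its off-diagonal kernel is $-(1+\eta)/[\pi(B+\text{planar kinetic energy})]$. Rescaling momenta by $\sqrt B$ shows that $B$ enters only through an additive term $\ln B$. By Eq.~(\ref{BS}),
\begin{equation}
\inf{\rm spec}\,M_S(B)=\ln\frac{B}{\beta_Sb}. \label{scale}
\end{equation}

\subsection*{B. Lower bound on the thresholds}

Every breakup channel of the tetramer contains a free heavy atom, with axial momentum $n$ and energy at least $n^2$. The other three atoms have $P_z=-n$, and they must be in an odd state if $n=0$. We therefore consider three kinds of three-body sectors:
\begin{itemize}
\item[(a)] $P_z=0$ and odd. The minimal axial energy is $E_0=2$, with heavy momenta $S=\{+1,-1\}$.
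\item[(b)] $P_z=\pm1$. Here $E_0=1$, with $S=\{0,\pm1\}$.
\item[(c)] $|P_z|\ge2$. Here every axial energy is at least $2$.
\end{itemize}
In (a) and (b), the light atom has zero axial momentum in the minimal configuration. Because $\eta>1$, all other configurations have axial energy at least $E_0+c$. Fix $\varepsilon>0$. We show that $M(E)\ge0$ for small $b$, where $E=E_0-B$ with $B=(1+\varepsilon)\beta_Sb$ in (a) and (b), and $E=1$ in (c).

Call a spectator channel $n$ {\it low} if $n\in S$, and {\it high} otherwise. In (c) all channels are high. In a high channel $v\ge c$, so $h_\theta(x)\ge c$ uniformly in $\theta$. Moreover, $x-\theta^2$ is a positive multiple of minus the collision energy, and the latter quantity is at least $p^2-2$. In a low channel $v=B+(1+\lambda)k^2$. This exceeds the binding energy $b_j$ of the pair, where $j$ is the other element of $S$. Equations (\ref{DU}) and (\ref{prod}) then give
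\begin{equation}
D\ge L_z/|a_s|-C+cp^2\quad\text{(high)},\qquad D\ge\ln(v/b_j)+ck^2\ge0\quad\text{(low)}. \label{Dlow}
\end{equation}
Thus $1+D\ge c(1+p^2)$ in every channel for small $b$, and $D\to\infty$ at every fixed ${\cp k}\ne0$.

Split $X=X_0+X'$, where $X_0$ contains the minimal intermediate configurations. It acts only on low channels. Its kernel is bounded by $C/(k^2+k'^2)$, so $\|X_0\|\le C$ by Hilbert's inequality. Each denominator in $X'$ is at least $c$ and also at least $p^2+p'^2-2$. It is therefore at least $c\sqrt{(1+p^2)(1+p'^2)}$. The Cauchy--Schwarz inequality gives
\begin{equation}
|\langle f|X'|f\rangle|\le C\Big(\sum_n\int\frac{d^2k\,|f|}{\sqrt{1+p^2}}\Big)^2\le\delta\,\langle f|1+D|f\rangle,\qquad
\delta=C\sum_n\int\frac{d^2k}{(1+p^2)(1+D)} .
\end{equation}
Since $\sum_n\int d^2k\,(1+p^2)^{-2}<\infty$, dominated convergence gives $\delta\to0$. In (c) this is uniform in $P_z$, by Eq.~(\ref{Dlow}). Hence
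\begin{equation}
M\ge(1-\delta)D-\delta+X_0 .
\end{equation}
On the high channels the right side is positive. On the two low channels, $X_0$ is purely off-diagonal. Reversing the sign of one component turns it into the off-diagonal part of $M_S(B)$. By Eqs.~(\ref{scale}) and (\ref{Dlow}), the right side is then at least $(1-\delta)[\ln(1+\varepsilon)-o(1)]-C\delta$, which is positive for small $b$.

By Eq.~(\ref{BS}), these sectors have no spectrum below $E$. Adding the energy $n^2$ of the free atom, and letting $\varepsilon\to0$, we find
\begin{equation}
E_{\rm th}\ge2-\big[\max(\beta_{\{+1,-1\}},\beta_{\{0,1\}})+o(1)\big]\,b . \label{th}
\end{equation}

\subsection*{C. Upper bound on the tetramer energy}

Let $S=\{+1,0,-1\}$, $0<\beta<\beta_S$ and $B=\beta b$. By Eq.~(\ref{scale}), the form of $M_S(B)$ is negative on some amplitudes $(f_j)$. Since the off-diagonal kernel is negative, we may take $f_j\ge0$. Replace $f$ by its root-mean-square average over planar rotations and the interchange $+1\leftrightarrow-1$. This preserves the diagonal part and, by the Cauchy--Schwarz inequality, does not reduce the attraction. After truncation we may also assume that $f$ is bounded, with compact support. Finally, scale invariance lets us take $f$ to be a fixed function of the momenta ${\cp k}/\sqrt b$.

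For distinct $n_2,n_3\in S$, let $n_1=-n_2-n_3$ be the remaining element of $S$, and define
\begin{equation}
F({\cp k}_2n_2,{\cp k}_3n_3)={\rm sgn}(n_1,n_2,n_3)\,f_{n_1},
\end{equation}
with all other components zero. Here sgn is the sign of the permutation of $S$, and $f_{n_1}$ is evaluated with planar momenta ${\cp k}_2$ and ${\cp k}_3$ for the labels $n_2$ and $n_3$. The function $F$ is antisymmetric and has $m=0$. It is odd, because the axial reflection is a transposition of $S$.

We evaluate the form of Eq.~(\ref{MU}) on $F$ at $E=2-B$, below the free odd continuum at $2$. There are three contributions.
\begin{itemize}
\item[(i)] On the support of $F$, the direct term is $D=\ln[v/(\gamma_{n_1}b)]+o(1)$, uniformly.
\item[(ii)] Exchange terms with three distinct heavy axial momenta transpose two labels. They acquire a minus sign and reproduce the off-diagonal part of $M_S(B)$ exactly.
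\item[(iii)] The remaining exchange terms have a repeated axial momentum and an axial energy of at least $2+c$. Their kernels are bounded and are integrated over an area $O(b)$, so they contribute $O(b)\|F\|^2$.
\end{itemize}
Consequently,
\begin{equation}
\frac{\langle F|M(2-B)|F\rangle}{\|F\|^2}=\frac{\langle f|M_S(B)|f\rangle}{\|f\|^2}+o(1)<0 ,
\end{equation}
and the odd $m=0$ sector has spectrum below $2-\beta b$. Combining this with Eqs.~(\ref{th}) and (\ref{sub}), and letting $\beta\to\beta_S$, we obtain
\begin{equation}
\liminf\frac{\Delta_4}{b}\ge\beta_{\{+1,0,-1\}}-\max(\beta_{\{+1,-1\}},\beta_{\{0,1\}})\ge\min(\gamma_0,\gamma_{-1})=1 .
\end{equation}
This proves the existence of the tetramer and Eq.~(\ref{tetra}).

\end{document}
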